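# On the ℓ²-Betti numbers of reduced automorphism groups of hyperbolic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound all $\ell^2$-Betti numbers of the reduced automorphism group of an even hyperbolic lattice by covolumes of arithmetic groups. They vanish above the middle dimension. As the discriminant grows, they concentrate in a single degree, where we determine them asymptotically. As a consequence, for K3 surfaces of odd Picard number at least 3 containing a smooth rational curve, the measurable orbit relation of the automorphism group determines the Picard lattice up to finitely many possibilities.

## 1. Introduction

By the Torelli theorem, the automorphism group of a K3 surface is governed by its Picard lattice. Let $L$ be an even hyperbolic lattice of rank $n+1\ge 3$, with hyperbolic space $\mathbb H^n$. The mirrors $r^\perp$ of the $(-2)$-roots cut $\mathbb H^n$ into chambers, and we fix a closed chamber $\mathcal D$. Its stabilizer in $G=\mathrm O^+(L)$ is the *reduced automorphism group* $\Gamma=\mathrm{Aut}_{\rm red}(L)$.

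The lattices for which $\Gamma$ is small are known:

1. $\Gamma$ is finite for the 118 lattices of Nikulin and Vinberg;
2. $\Gamma$ is infinite and virtually abelian for 242 further lattices, by Brandhorst and Mezzedimi [BM1, BM2];
3. $\Gamma$ is non-elementary and Gromov hyperbolic for 166 Picard lattices of rank at least 6, by Fujiwara, Oguiso and Yu [FOY].

Our aim is to measure the size of $\Gamma$ for an arbitrary lattice. We use the $\ell^2$-Betti numbers $b_j(\Gamma)$, which give the growth rate of homology along finite-index subgroups. For an arithmetic hyperbolic group they are given by a volume. If $L$ has a root, however, $\Gamma$ has infinite covolume in $\mathbb H^n$. We show that volumes control them nevertheless.

A *flat* is a non-empty intersection of mirrors, including $\mathbb H^n$ itself. For a flat $F$, let $G_F$ be its stabilizer and $K_F$ its pointwise stabilizer in $G$. The roots orthogonal to $F$ form an ADE root system, and we let $\mu(F)$ be the product of its exponents. A one-dimensional flat is *split* if $G_F$ is finite. Put
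$$w(F)=\begin{cases}1/|G_F| & \text{if $F$ is a split line},\\ \operatorname{vol}(G_F\backslash F)/|K_F| &\text{otherwise},\end{cases}$$
where a point has volume 1. Let $s_d$ be the volume of the unit $d$-sphere, so that $s_0=2$. With sums over $G$-orbits of flats, define
$$m_j=\frac{2}{s_{2j}}\sum_{\dim F=2j}\mu(F)\,w(F)\quad (j\ge1),\qquad m_0=\sum_{F\text{ a point or a split line}}\mu(F)\,w(F). \tag{1.1}$$
Each $w(F)$ is the covolume of an arithmetic group. The last non-zero $m_j$ is expected in degree $h=\lfloor n/2\rfloor$, where
$$m_h=\frac{2\operatorname{vol}(\Gamma\backslash\mathcal D)}{s_n}\quad(n\text{ even}),\qquad m_h=\frac{\operatorname{vol}(\Gamma\backslash\partial\mathcal D)}{s_{n-1}}\quad(n\text{ odd}).$$

Here is the main result.

**Theorem 1.1.** *Let $L$ be an even hyperbolic lattice of rank $n+1\ge3$, and let $\Gamma=\mathrm{Aut}_{\rm red}(L)$.*

1. *There is a polynomial $Q$ with non-negative coefficients such that*
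$$\sum_j m_jt^j=\sum_j b_j(\Gamma)\,t^j+(1+t)\,Q(t).$$
*In particular $b_j(\Gamma)=0$ for $j>h$, $b_j(\Gamma)\le m_j$ for all $j$, and $b_h(\Gamma)\ge m_h-m_{h-1}$.*
2. *Fix $n$ and let $L$ range over lattices containing a root. As $\operatorname{disc}(L)\to\infty$,*
$$\frac{b_h(\Gamma)}{m_h}\longrightarrow1,\qquad \frac{1}{m_h}\sum_{j\ne h}b_j(\Gamma)\longrightarrow0 .$$
3. *If moreover $n$ is even, then $b_h(\Gamma)\to\infty$.*

Part (1) has no exceptions, and it also applies to hyperkähler manifolds (Remark 3.5).

Infinite virtually abelian groups have vanishing $\ell^2$-Betti numbers. So part (2) contains Nikulin's theorem [N1] that, in each rank, only finitely many lattices have virtually abelian $\Gamma$. The same finiteness follows for every property that forces $b_h=0$. Examples are virtual cohomological dimension less than $h$ and, in odd rank, a non-trivial exceptional lattice in the sense of [N2] (Corollary 3.4).

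The automorphism group of a complex K3 surface $X$ preserves a canonical probability measure. We write $\mathcal R_X$ for the resulting measured orbit equivalence relation.

**Corollary 1.2.** *Consider complex projective K3 surfaces $X$ of Picard number $\rho\ge3$.*

1. *We have $b_j(\operatorname{Aut}X)=0$ for $j\ge\rho/2$.*
2. *Suppose that $X$ contains a smooth rational curve and that $\operatorname{Pic}X$ lies outside a certain finite set. Then $b_j(\operatorname{Aut}X)>0$ for $j=\lfloor(\rho-1)/2\rfloor$. Hence $\mathcal R_X$ determines this integer.*
3. *Among the surfaces that contain a smooth rational curve $C$ and have a given relation $\mathcal R_X$, only finitely many Picard lattices of odd rank occur. In even rank, the lattices $C^\perp\subset\operatorname{Pic}X$ lie in finitely many similarity classes.*

Several related works should be mentioned. Kikuta [K1] and Takatsu [T] proved that $\operatorname{Aut}X$ is geometrically finite. Kikuta [K2] classified up to quasi-isometry the groups whose chamber has pairwise disjoint walls, under a slightly stronger hypothesis. For those groups Theorem 1.1 gives exact values (Corollary 3.3).

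These results do not complete Nikulin's programme of listing all lattices with non-trivial exceptional lattice, for which see [N2, GMMRS]. Also, the finite sets above are not made explicit, and in degrees below $h$ we only obtain upper bounds in general.

### Strategy and outline

By Shapiro's lemma, the homology of $\Gamma$ is the homology of $G$ with coefficients in the vector space spanned by the chambers. We filter this space so that its graded pieces are induced from the groups $G_F$. These are arithmetic, so their $\ell^2$-homology is known. The filtration is dual to the one that Varchenko and Gelfand [VG] introduced for finite arrangements. Cutting along walls to compute $\ell^2$-homology goes back to Davis and Okun [DO] and to Okun and Schreve [OS], and the vanishing above the middle dimension is in the spirit of their results.

To prove part (2), we show that mirrors become rare when the discriminant grows. We combine Nikulin's observation that a basis of nearby roots bounds the discriminant [N1] with the use of Borel density for invariant random objects in [ABB+].

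Section 2 collects the facts we quote. Section 3 constructs the filtration and proves part (1). Section 4 proves parts (2) and (3), and Section 5 treats K3 surfaces.

## 2. Preliminaries

### Arrangements

We realize $\mathbb H^n$ as a component of $\{y\in L_{\mathbb R}:y^2=1\}$. For $y\in\mathbb H^n$, the form
$$\|x\|_y^2=2(x.y)^2-x^2$$
is positive definite, and $|x.x'|\le\|x\|_y\|x'\|_y$. If the mirror of a root $r$ passes within distance $R$ of $y$, then
$$\|r\|_y^2\le 4\sinh^2R+2. \tag{2.1}$$

In Section 3 we allow a more general setting. An *arithmetic arrangement* consists of a finite-index subgroup $G\subseteq\mathrm O^+(L)$ and the hyperplanes $r^\perp$, where $r$ runs through a $G$-invariant set of negative vectors of $L$ with bounded squares. We still call these hyperplanes mirrors. They form a locally finite family.

A flat is cut out by a tuple of vectors with negative definite Gram matrix, and only finitely many such matrices occur. By Borel and Harish-Chandra [BHC], there are therefore finitely many $G$-orbits of flats. Moreover $K_F$ is finite, and $G_F/K_F$ has finite index in the group $\mathrm O^+$ of the sublattice spanning $F$. It has finite covolume in $F$, unless $F$ is a line whose two ends are rational. These lines are exactly the split ones.

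In this setting we define $\mu(F)$ as the absolute value of the Möbius function of the poset of flats at $(\mathbb H^n,F)$. For a root system this is the product of the exponents [OT]. The numbers $m_j$ are again given by (1.1).

### ℓ²-Betti numbers

For a group $H$ with von Neumann algebra $\mathcal NH$ and a $\mathbb CH$-module $V$, put
$$P(H;V)=\sum_j\dim_{\mathcal NH}\operatorname{Tor}_j^{\mathbb CH}(\mathcal NH,V)\;t^j .$$
Thus $P(H):=P(H;\mathbb C)=\sum_j b_j(H)t^j$. The following facts are consequences of Lück's dimension theory [L1, Chapter 6].

**(P1)** $P$ is additive on direct sums. If $0\to V'\to V\to V''\to0$ is exact and $P(H;V')$, $P(H;V'')$ are polynomials, then
$$P(H;V')+P(H;V'')=P(H;V)+(1+t)Q$$
with $Q$ a polynomial with non-negative coefficients. The coefficients of $Q$ are the dimensions of the images of the connecting maps.

**(P2)** If $H\subseteq G$, then $P(G;\operatorname{Ind}_H^GV)=P(H;V)$.

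**(P3)** If $H'\subseteq H$ has finite index, then $P(H';V)=[H:H']\,P(H;V)$. Consequently $P(H;V)=\dim V\cdot P(H)$ whenever $V$ is finite-dimensional and $H$ acts on it through a finite group.

We also use the following computation, due to Dodziuk [D] and to Cheeger and Gromov [CG].

**(P4)** Let $\Lambda$ be a discrete group of isometries of $\mathbb H^d$ of finite covolume, with $d\ge1$. Then $P(\Lambda)=0$ if $d$ is odd, and $P(\Lambda)=2\operatorname{vol}(\Lambda\backslash\mathbb H^d)\,s_d^{-1}\,t^{d/2}$ if $d$ is even.

A finite group $H$ has $P(H)=1/|H|$. Applying (P3) to a torsion-free finite-index subgroup of $G_F$, we obtain
$$\sum_{F \bmod G}\mu(F)\,P(G_F)=\sum_jm_jt^j. \tag{2.2}$$

## 3. The filtration

Fix an arithmetic arrangement, and let $C$ be the complex vector space with the chambers as basis. For each mirror $H$ choose a side, and let $x_H$ be its indicator function on the set of chambers. Choosing the other side replaces $x_H$ by $1-x_H$.

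Functions on chambers pair with $C$. Let $C_k\subseteq C$ be the annihilator of all polynomials of degree less than $k$ in the $x_H$. This gives a $G$-invariant filtration $C=C_0\supseteq C_1\supseteq\cdots$.

**Lemma 3.1.** *Let $\Omega\subseteq\mathbb H^n$ be open and convex, and let $S$ be a finite set of mirrors. Suppose that the normal vectors of $S$ are linearly dependent, or that the members of $S$ have no common point in $\Omega$. Then, on the chambers meeting $\Omega$, the monomial $\prod_{H\in S}x_H$ agrees with a polynomial of degree less than $|S|$ in the $x_H$, $H\in S$.*

*Proof.* Map the cone over $\Omega$ to $\mathbb R^S$ by pairing with the normal vectors. The image is convex. In the first case it lies in a linear hyperplane, and in the second it does not contain $0$. In both cases it lies in a closed half-space bounded by a linear hyperplane, so it misses an open orthant.

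Hence some product $\prod_{H\in S}x_H'$, with $x_H'\in\{x_H,1-x_H\}$, vanishes on the chambers meeting $\Omega$. Expanding this product gives the claim. ∎

Let $F$ be a flat of codimension $k$, and let $\mathcal A_F$ be the finite set of mirrors containing it. Let $C(F)$ be the vector space spanned by the chambers of $\mathcal A_F$. Sending a chamber to the chamber of $\mathcal A_F$ that contains it defines a map $\pi_F\colon C\to C(F)$. Let $V_F\subseteq C(F)$ be the annihilator of the polynomials of degree less than $k$ in the $x_H$, $H\in\mathcal A_F$.

**Proposition 3.2.** *We have $C_{n+1}=0$, and the maps $\pi_F$ induce $G$-equivariant isomorphisms*
$$C_k/C_{k+1}\;\cong\bigoplus_{\operatorname{codim}F=k}V_F .$$
*Moreover $\dim V_F=\mu(F)$.*

*Proof.* Call a monomial $\prod_{H\in S}x_H$ *essential for $F$* if the normals of $S$ are linearly independent and $\bigcap S=F$. By Lemma 3.1 with $\Omega=\mathbb H^n$, every polynomial is a combination of essential monomials of no larger degree. Essential monomials have degree at most $n$. Polynomials take arbitrary values on any finite set of chambers, so $C_{n+1}=0$.

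The same argument for $\mathcal A_F$ shows that an element of $V_F$ is zero if and only if it annihilates the monomials essential for $F$.

Let $c\in C_k$. Then $\pi_F(c)\in V_F$ for every flat $F$ of codimension $k$. By the above, $c\in C_{k+1}$ if and only if all these $\pi_F(c)$ vanish.

Next we check that only finitely many of them are non-zero. Choose an open ball $\Omega$ meeting every chamber in the support of $c$. If $F$ misses $\Omega$, then by Lemma 3.1 each monomial essential for $F$ agrees on this support with a polynomial of degree less than $k$. So $\pi_F(c)=0$. Only finitely many flats meet $\Omega$, and we obtain an injective equivariant map to the direct sum.

For surjectivity, let $v\in V_F$. Choose a point of $F$ lying on no mirror outside $\mathcal A_F$. The chambers whose closure contains this point correspond bijectively to the chambers of $\mathcal A_F$. Let $c$ be the lift of $v$ supported on them.

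Every $x_H$ with $H\notin\mathcal A_F$ is constant on the support of $c$. Therefore $c$ annihilates all monomials of degree less than $k$, and all monomials of degree $k$ that involve a mirror outside $\mathcal A_F$. Thus $c\in C_k$, $\pi_F(c)=v$, and $\pi_{F'}(c)=0$ for every other flat $F'$ of codimension $k$.

Finally, apply what we have proved to the finite arrangement $\mathcal A_F$. It shows that $\sum_{F'\supseteq F}\dim V_{F'}$ is the number of chambers of $\mathcal A_F$. By Zaslavsky's theorem [OT], this number is $\sum_{F'\supseteq F}\mu(F')$. Induction on the codimension gives $\dim V_F=\mu(F)$. ∎

*Proof of Theorem 1.1(1).* The group $G_F$ acts on $V_F$ through a permutation group of the finitely many chambers of $\mathcal A_F$. By Proposition 3.2, (P2) and (P3),
$$P(G;C_k/C_{k+1})=\sum_{\substack{F\bmod G\\ \operatorname{codim}F=k}}\mu(F)\,P(G_F).$$
On the other hand, (P2) gives $P(G;C)=\sum_{D\bmod G}P(G_D)$, where $G_D$ is the stabilizer of the chamber $D$. Applying (P1) along the filtration and using (2.2), we find
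$$\sum_jm_jt^j=\sum_{D\bmod G}P(G_D)+(1+t)Q(t), \tag{3.1}$$
where $Q=\sum_j q_jt^j$ has non-negative coefficients. This holds for every arithmetic arrangement.

For the $(-2)$-roots and $G=\mathrm O^+(L)$, the Weyl group is transitive on chambers, so the sum on the right is $P(\Gamma)$. Since $m_j=0$ for $j>h$, we have $b_j(\Gamma)=0$ for $j>h$ and $q_j=0$ for $j\ge h$. Then $m_h=b_h(\Gamma)+q_{h-1}$, and $q_{h-1}\le m_{h-1}$. ∎

**Example.** For $L=U\oplus A_1$, the group $G$ is the reflection group of a triangle with angles $\pi/2,\pi/3,0$, and $\Gamma$ is trivial. The area $\pi/6$ gives $m_1=1/12$. The two vertices contribute $1/4$ and $2/6$ to $m_0$. There are two orbits of mirrors, both split with stabilizer of order 4. So $m_0=13/12$, and indeed
$$\tfrac{13}{12}+\tfrac1{12}t=1+\tfrac1{12}(1+t).$$

**Corollary 3.3.** *Suppose that $n\ge3$ and that no two mirrors meet in $\mathbb H^n$. Then $b_h(\Gamma)=m_h$, and all other $\ell^2$-Betti numbers of $\Gamma$ vanish.*

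*Proof.* The only flats are $\mathbb H^n$ and the mirrors. So $m_j=0$ for $j\ne h$, which forces $Q=0$. ∎

The *exceptional lattice* $E\subseteq L$ consists of the vectors with finite $\Gamma$-orbit. Formula (3.1) gives a numerical test for its vanishing.

**Corollary 3.4.** *If $n$ is even and $E\ne0$, then $b_h(\Gamma)=0$, and hence $m_h\le m_{h-1}$.*

*Proof.* This is clear if $\Gamma$ is virtually abelian. Otherwise $E$ is negative definite [N2, §4], and $M=E^\perp$ is hyperbolic of rank at most $n$. Let $\Gamma_0\subseteq\Gamma$ be the pointwise stabilizer of $E$, which has finite index.

The polyhedron $\mathcal D_M=\mathcal D\cap\mathbb H_M$ is non-empty, because it contains the axis of any loxodromic element of $\Gamma_0$. The roots whose mirrors contain $\mathcal D_M$ form a finite $\Gamma$-invariant set, so they lie in $E$. Hence $\mathcal D_M$ has non-empty interior in $\mathbb H_M$. It is therefore the closure of a chamber of the arrangement induced on $\mathbb H_M$.

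Let $G_M\subseteq\mathrm O^+(M)$ be the finite-index subgroup of isometries that extend to $L$ by the identity on $E$. The projections of roots lie in $M^\vee$ and have square at least $-2$. So the induced arrangement is arithmetic for $G_M$.

An element of $G_M$ that preserves $\mathcal D_M$ also preserves both sides of every mirror containing $\mathbb H_M$, and so it preserves $\mathcal D$. Thus $\Gamma_0$ is the stabilizer of $\mathcal D_M$ in $G_M$. By (3.1) for $M$, we have $b_j(\Gamma_0)=0$ whenever $2j>n-1$. ∎

**Remark 3.5.** Formula (3.1) does not require the mirrors to come from reflections. For a projective hyperkähler manifold, the walls of the movable cone are orthogonal to classes of bounded square [M]. The same holds for the ample cone when the second Betti number is at least 6 [AV]. Hence the corresponding birational automorphism groups and automorphism groups have vanishing $\ell^2$-Betti numbers in degrees $j\ge\rho/2$, if the Picard number $\rho$ is at least 3.

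## 4. The asymptotics

We return to the $(-2)$-roots of an even lattice $L$. All constants $c_n,C_n>0$ depend only on $n$.

Call a flat *large* if it has dimension $2h$. So the large flats are $\mathbb H^n$ if $n$ is even, and the mirrors if $n$ is odd. For a large flat $B$, let $p(B)$ be the proportion of the volume of $G_B\backslash B$ formed by the points within distance 1 of a flat properly contained in $B$. Put $p(L)=\max_Bp(B)$.

**Proposition 4.1.** *For fixed $n$, we have $p(L)\to0$ as $\operatorname{disc}(L)\to\infty$.*

*Proof.* Suppose that $\operatorname{disc}(L_i)\to\infty$, and that $p(B_i)\ge\varepsilon>0$ for some large flat $B_i$ of $L_i$. Put $d=2h\ge2$, and identify $B_i$ with $\mathbb H^d\subset\mathbb R^{1,d}$, with a fixed base point $o$.

Let $S_i$ be the set of unit normals of the hyperplanes of $B_i$ cut out by mirrors. It is a closed subset of $\{x^2=-1\}$, invariant under a discrete group $\Lambda_i\subset\operatorname{Isom}(\mathbb H^d)$ of finite covolume. Push forward the invariant probability measure of $\Lambda_i\backslash\operatorname{Isom}(\mathbb H^d)$ by $g\mapsto g^{-1}S_i$. This gives an invariant probability measure $\nu_i$ on the compact space of closed subsets of $\{x^2=-1\}$, with the Chabauty topology. After passing to a subsequence, $\nu_i$ converges to an invariant probability measure $\nu$.

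Let $U_R$ be the open set of those $S$ that contain $d+1$ linearly independent vectors whose hyperplanes meet the open ball of radius $R$ around $o$. Suppose that $\nu_i(U_R)>0$. Then $L_i$ has $n+1$ linearly independent roots whose mirrors meet a common ball of radius $R$. (If $n$ is odd, we include the root defining $B_i$.) By (2.1) their Gram matrix has bounded entries, so $\operatorname{disc}(L_i)$ is bounded in terms of $R$ and $n$. Hence $\nu_i(U_R)=0$ for large $i$, and so $\nu(U_R)=0$ for all $R$.

Thus $\nu$-almost every $S$ spans a proper subspace of $\mathbb R^{1,d}$. The distribution of this subspace is an invariant measure on a union of Grassmannians. By Furstenberg's form of the Borel density theorem [F], a finite $\mathrm{SO}^0(1,d)$-invariant measure on a Grassmannian is supported on invariant subspaces. The representation $\mathbb R^{1,d}$ is irreducible, so $S=\emptyset$ almost surely.

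Now consider the set of those $S$ having a hyperplane that meets the closed unit ball around $o$. It is closed, and its $\nu_i$-measure is $p(B_i)\ge\varepsilon$. So its $\nu$-measure is at least $\varepsilon$, a contradiction. ∎

To pass from $p(L)$ to the volumes of flats, we must control the cusps, where mirrors accumulate. Call $y\in\mathbb H^n$ *thick* if $y.f\ge1/4$ for every primitive isotropic $f\in L$ in the closure of the positive cone. Let $F^{\rm th}$ be the set of thick points of a flat $F$.

Fix a torsion-free finite-index subgroup $G'\subseteq G$, and define $w'(F)$ like $w(F)$, with $G'$ in place of $G$. For every $G$-invariant set of flats,
$$\sum_{F\bmod G'}w'(F)=[G:G']\sum_{F\bmod G}w(F). \tag{4.1}$$

**Lemma 4.2.**

1. *At most $C_n$ flats pass within distance 2 of a thick point.*
2. *Every flat satisfies $w'(F)\le2\operatorname{vol}(G'_F\backslash F^{\rm th})$.*

*Proof.* (1) Let $y$ be thick and let $0\ne x\in L$. If $x^2\ne0$, then $\|x\|_y^2\ge|x^2|\ge2$. If $x^2=0$, then $\|x\|_y^2=2(x.y)^2\ge1/8$. So the points of $L$ are uniformly separated for $\|\cdot\|_y$. By (2.1), only boundedly many mirrors pass within distance 2 of $y$, and the same follows for flats.

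(2) Distinct primitive isotropic vectors $f,f'$ in the closed positive cone satisfy
$$1\le f.f'\le2(y.f)(y.f')\qquad\text{for all }y\in\mathbb H^n.$$
So the horoballs $\mathcal U_f=\{y.f<1/2\}$ are pairwise disjoint, and the shells $\{1/4\le y.f<1/2\}$ consist of thick points.

If $r$ is a root with $r.f\ne0$, the reflection in $r$ sends $\mathcal U_f$ to a different horoball, so $r^\perp$ misses $\mathcal U_f$. Hence a flat meets $\mathcal U_f$ only if $f$ is one of its points at infinity.

It follows that zero-dimensional flats and non-split lines are entirely thick. A split line has $w'(F)=1$, and it crosses two shells, each in a segment of length $\log2$.

Finally let $\dim F=e\ge2$. Modulo the stabilizer of $f$, the volume of $F\cap\{y.f<a\}$ is proportional to $a^{e-1}$. So in each cusp of $G'_F\backslash F$, the non-thick part has at most the volume of the shell. ∎

**Proposition 4.3.** *With sums over $G$-orbits,*
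$$\sum_{\dim F<2h}w(F)\le C_n\,p(L)\sum_{B\text{ large}}w(B).$$

*Proof.* By (4.1) we may work with $G'$. Every flat of dimension less than $2h$ lies in a large flat.

Fix a large flat $B$. For $F\subsetneq B$, let $N(F)$ be the set of $y\in B$ whose nearest point on $F$ is thick and at distance at most 1. Put $\Lambda_F=G'_F\cap G'_B$. The normal exponential map does not decrease volume, so Lemma 4.2(2) gives
$$\operatorname{vol}(\Lambda_F\backslash N(F))\ge c_n\operatorname{vol}(\Lambda_F\backslash F^{\rm th})\ge \tfrac12c_n\,w'(F).$$
Summing over the $G'_B$-orbits of flats $F\subsetneq B$ and unfolding, we get
$$\tfrac12c_n\sum_Fw'(F)\le\int_{G'_B\backslash B}\#\{F\subsetneq B:y\in N(F)\}\,dy .$$

The integrand vanishes outside a set of volume $p(B)\,w'(B)$. Where it does not vanish, $y$ lies within distance 1 of a thick point. All flats that are counted pass within distance 2 of this thick point, so by Lemma 4.2(1) the integrand is at most $C_n$. Summing over the $G'$-orbits of large flats proves the claim. ∎

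*Proof of Theorem 1.1(2).* Since $L$ has a root, large flats exist and $m_h>0$. The numbers $\mu(F)$ are positive integers bounded in terms of $n$. So Proposition 4.3 gives
$$\sum_{j<h}m_j\le C_n\,p(L)\,m_h .$$
By Proposition 4.1, the ratio $\sum_{j<h}m_j/m_h$ tends to zero. Now apply the inequalities in part (1). ∎

*Proof of Theorem 1.1(3).* Let $n$ be even and let $F$ be a mirror, so that $|K_F|=2$. We claim that $w(F)\ge c_n$.

For $n\ge4$ this is the Kazhdan–Margulis lower bound for covolumes in $\operatorname{Isom}(\mathbb H^{n-1})$ [KM]. Let $n=2$. If $F$ is split, then $|G_F|\le4$. Otherwise, the translation lengths of $G_F$ along $F$ are logarithms of real quadratic units, so they are bounded below. This proves the claim.

Proposition 4.3 now gives $c_n\le C_n\,p(L)\,w(\mathbb H^n)$. By Proposition 4.1, $w(\mathbb H^n)\to\infty$. Thus $m_h\to\infty$, and part (2) finishes the proof. ∎

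## 5. K3 surfaces

*Proof of Corollary 1.2.* Put $L=\operatorname{Pic}X$, so that $n=\rho-1$. By the Torelli theorem, the homomorphism $\operatorname{Aut}X\to\Gamma$ has image of finite index, and its kernel is cyclic of order at most 66 [H, Chapter 15]. Therefore
$$b_j(\operatorname{Aut}X)=\kappa\,b_j(\Gamma)\qquad\text{with }\kappa\ge1/66\text{ independent of }j. \tag{5.1}$$
Part (1) follows from Theorem 1.1(1).

The class of a smooth rational curve is a root. We have $\rho\le20$, and there are only finitely many lattices of given rank and discriminant. By Theorem 1.1(2), there is thus a finite set of Picard lattices outside which
$$b_h(\Gamma)\ge m_h/2>0. \tag{5.2}$$

The action of $\operatorname{Aut}X$ on $X$ is essentially free, because fixed loci are proper analytic subsets. By Gaboriau's theorem [G], the $\ell^2$-Betti numbers of a group are invariants of the orbit relation of any essentially free, probability measure preserving action. So $\mathcal R_X$ determines all the numbers $b_j(\operatorname{Aut}X)$. This proves (2).

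Now fix $\mathcal R_X$. By (5.1), $b_h(\Gamma)$ is bounded. In odd rank, Theorem 1.1(3) bounds the discriminant, so only finitely many lattices occur.

In even rank, put $K=C^\perp$. We may assume (5.2), since each of the finitely many excluded lattices has finitely many orbits of roots. Then $m_h$ is bounded, and hence so is the covolume of $\mathrm O^+(K)$ in $\mathbb H^{n-1}$. By Borel and Prasad [BP], the groups $\mathrm O^+(K)$ fall into finitely many conjugacy classes.

Each of these groups is absolutely irreducible on $K_{\mathbb R}$. So it determines the rational structure up to a scalar, and by the Jordan–Zassenhaus theorem it preserves only finitely many lattices up to homothety. Hence $K$ lies in one of finitely many similarity classes. ∎

**Remark 5.1.** The results can be restated in terms of ordinary homology. Since $\Gamma$ is geometrically finite [K1, T], it has a finite-index subgroup with a finite classifying space. Let $\Gamma_i$ be a descending chain of finite-index normal subgroups with trivial intersection, for instance principal congruence subgroups. By Lück's approximation theorem [L2],
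$$\frac{\dim H_j(\Gamma_i,\mathbb Q)}{[\Gamma:\Gamma_i]}\longrightarrow b_j(\Gamma).$$
So the homology of these subgroups always grows sublinearly in degrees $j\ge\rho/2$. Under the hypotheses of Corollary 1.2(2), it grows linearly in degree $\lfloor(\rho-1)/2\rfloor$.
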